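\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\prim}{{\operatorname{prim}}}
\newcommand{\inj}{\hookrightarrow}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
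\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}
\newtheorem{rques}[thm]{Remarks}
\newtheorem{qn}[thm]{Question}

\begin{document}
\title{Height pairings of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Height pairing, Bloch--Beilinson filtration, Hodge index theorem}
\subjclass[2020]{14C25, 14C30, 14G40}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ over the function field of a smooth projective complex variety $B$. For every $n$, we construct unconditionally a height pairing
\[F^nCH^i(X)\times F^nCH^{d+n-i}(X)\to H^{2n}(B,\Q(n)),\]
where $F^*$ is the Leray filtration, and we prove a Hodge index theorem and a Lefschetz theorem for it. The construction uses a polarisation of $B$, which plays no role if $n=0$, $1$ or $\dim B$. B. Kahn suggested that the intersection product should induce such pairings with values in $CH^n(B)$. We show that for $n=2$ there are two separate obstructions to this.
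\end{abstract}

\tableofcontents

\section*{Introduction}

Let $B$ be a smooth connected projective complex variety of dimension $\delta\ge1$, with function field $K$, and let $X$ be a smooth projective $K$-variety of dimension $d$. Choose a projective model $f:\sX\to B$ of $X$ with $\sX$ smooth. Intersecting on $\sX$ and pushing forward gives pairings
\begin{equation}\label{eq0}
CH^i(\sX)\times CH^{d+n-i}(\sX)\to CH^n(B).
\end{equation}
For $n=0$ they descend to $X$. For $n=1$ they descend to suitable cycles on $X$, provided these are lifted to $\sX$ so as to be orthogonal to the vertical cycles: this is Kahn's refined height pairing \cite{kahn}. In the introduction of loc. cit., Kahn expresses the hope that \eqref{eq0} induces for every $n$ a pairing
\begin{equation}\label{eq1}
F^nCH^i(X)\times F^nCH^{d+n-i}(X)\to CH^n(B)
\end{equation}
on the $n$-th step of the conjectural Bloch--Beilinson--Murre filtration. Such a pairing would attach a height to cycles which the usual one cannot see, for example to the Albanese kernel.

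In this paper we construct the cohomological version of \eqref{eq1} for all $n$, prove its positivity, and show where the refined version breaks down. To avoid conjectures, we take for $F^*$ the Leray filtration (Definition \ref{d1}); it contains Murre's filtration whenever the latter is defined. Fix an ample class $\ell$ on $B$, and let $0\le n\le \delta$.

\begin{Thm}\label{T1}
There is a pairing
\begin{equation}\label{eq2}
\langle,\rangle_\ell:\Gr_F^nCH^i(X)\times \Gr_F^nCH^{d+n-i}(X)\to H^{2n}(B,\Q(n))
\end{equation}
with the following properties.

a) It is compatible with the action of correspondences. For $n=0$ it is the intersection pairing, and for $n=1$ it is the pairing of R\"ossler and Szamuely \cite{RS}.

b) (Hodge index theorem.) Let $L$ be ample on $X$, and suppose that $s=d+n-2i\ge 0$. If $\alpha\in \Gr^n_FCH^i(X)$ is nonzero and $L^{s+1}\alpha=0$, then
\[(-1)^i\deg\big(\langle\alpha,L^s\alpha\rangle_\ell\cdot \ell^{\delta-n}\big)>0.\]

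c) For $n=\delta$, the pairing is $\Q$-valued and depends neither on $\ell$ nor on the model $B$ of $K$. It is the degree of \eqref{eq0} whenever one of the two cycles has a \emph{flat} lift to $\sX$, that is, a lift which is cohomologically trivial on everything vertical. Flat lifts always exist for $i\le 2$.

d) (Lefschetz theorem.) Suppose $\ell$ very ample, and let $S\subset B$ be a very general linear section of dimension $\ge\max(n,1)$. Then specialisation to the generic point of $S$ is injective on $\Gr^n_F$, and commutes with \eqref{eq2}.
\end{Thm}

By c) and d), the degree of \eqref{eq2} on a very general linear section of dimension $n$ is intrinsic. Integral cycles form a lattice in $\Gr^n_F$, so b) also gives a Northcott property for primitive cycles.

When $n=1$, the pairing does not depend on $\ell$, and on Kahn's admissible cycles it is refined to $CH^1(B)$. Both features disappear when $n=2$.

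\begin{Thm}\label{T2}
Let $n=i=2$. In both statements, $X$ is a product of two elliptic curves.

a) There is an example with $\delta=2$ and two flat cycles $\tilde\alpha,\tilde\beta\in CH^2(\sX)$ such that $\tilde\alpha$ restricts to $0$ on $X$, while $f_*(\tilde\alpha\cdot\tilde\beta)$ is a $0$-cycle of degree $0$ with non-torsion image in the Albanese variety of $B$. So no pairing \eqref{eq1} is given by \eqref{eq0} on flat lifts.

b) For every $\delta\ge3$, there is an example of a cycle $\alpha\in F^2CH^2(X)$ for which no single class in $H^4(B,\Q(2))$ computes the height of $\alpha$ on the very general linear surface sections of all projective embeddings of $B$.
\end{Thm}

The example in a) also shows that, for any $n\ge 2$, no pairings \eqref{eq1} are compatible with external products of refined height pairings (Remark \ref{r5} a)).
\bigskip

For $n=\delta=1$, \eqref{eq2} is Beilinson's geometric pairing \cite[\S 1]{beilinson}. The use of intersection cohomology over a base of higher dimension is due to R\"ossler and Szamuely \cite{RS}, and Lemma \ref{l2} below is their argument with the decomposition theorem. For $n=1$ the resulting lift of a cycle class is unique. For $n\ge2$ it is not, and this is the source of everything that follows: we choose the lift which is orthogonal to the vertical classes. For constant $X$ this is the familiar passage to the transcendental part of the cohomology of $B$, as in \cite{generic} and \cite{KMP}. Filtrations on Chow groups obtained by spreading out have been studied by many authors, see \cite{lewis} and \cite{GG}. Goswami and Lewis \cite{GL} describe a pairing on higher graded pieces of a different kind: it extends the arithmetic pairing of Beilinson, and rests on conjectures of Bloch--Beilinson type and on the generalised Hodge conjecture. For $n=i=1$, parts b) and d) of Theorem \ref{T1} should be compared with \cite[Th. 6.6 and Conj. 6.3]{kahn} and with \cite{KL}.
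\bigskip

Let me say what is not done here. The method is Hodge-theoretic, and gives nothing in positive characteristic or over number fields. I do not prove Kahn's Conjecture 5.1, that numerically trivial cycles have admissible lifts. Finally, the values of \eqref{eq2} are Hodge classes, and I do not know that they are algebraic for $1<n<\delta-1$.

\subsection*{Contents}
Section \ref{s1} introduces the filtration and recalls what we need from Hodge theory. In Section \ref{s2} we define \eqref{eq2} and prove Theorem \ref{T1} a) and b); we also show that the pairing is perfect if $X$ is an abelian variety (Corollary \ref{c1}). Part c) is proven in Section \ref{s3} and part d) in Section \ref{s4}. Section \ref{s5} contains the two examples of Theorem \ref{T2}.

\subsection*{Notation and conventions}
Chow groups have rational coefficients, and cohomology is Betti cohomology. The letter $U$ denotes a dense open subset of $B$ over which $f$ is smooth, and $\sX_U=f^{-1}(U)$. A \emph{variation} is a direct summand of one of the variations of Hodge structure $R^qf_*\Q(i)$, for some $X$; we identify it with its restrictions to smaller open subsets. ``Very general'' means outside a countable union of proper closed subsets. Tate twists are sometimes omitted.

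\numberwithin{equation}{section}

\section{The Leray filtration}\label{s1}

\subsection{The set-up}
The Leray spectral sequence of $\sX_U\to U$ degenerates at $E_2$, with or without compact supports \cite{degen}. Write $\Lambda^*$ for the filtration on its abutment, and set
\[V^i_n=R^{2i-n}f_*\Q(i),\qquad H^n(K,V)=\varinjlim_U H^n(U,V).\]
Thus $V^i_n$ has weight $-n$, and $\Gr_\Lambda^nH^{2i}(\sX_U,\Q(i))=H^n(U,V^i_n)$.

\begin{defn}\label{d1}
A cycle $\alpha\in CH^i(X)$ belongs to $F^nCH^i(X)$ if, for $U$ small enough, it extends to a cycle on $\sX_U$ whose class lies in $\Lambda^n$. The leading term of this class defines an injection
\[e_n:\Gr^n_FCH^i(X)\inj H^n(K,V^i_n).\]
\end{defn}

The group $F^1$ consists of the homologically trivial cycles. Since the Leray spectral sequence is multiplicative, $F^m\cdot F^n\subseteq F^{m+n}$. A correspondence between smooth projective $K$-varieties spreads out over some $U$ and acts on the spectral sequence; so it respects $F^*$, and acts on $\Gr_F^n$ through a morphism of variations.

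\begin{lemma}\label{l1}
a) The cycles of $F^nCH^i(X)$ with integral coefficients generate a finitely generated subgroup of $\Gr_F^nCH^i(X)$.\\
b) Suppose that $X$ has Chow--K\"unneth projectors $\pi_q$. If $\pi_q\alpha=0$ for $2i-n<q\le 2i$, then $\alpha\in F^n$. In other words, $F^*$ contains Murre's filtration \cite[\S 5]{jannsen}.
\end{lemma}

\begin{proof}
a) This group is a subquotient of $H^{2i}(\sX,\Z(i))$. b) The projector $\pi_{2i-\nu}$ acts as the identity on $\Gr^\nu_FCH^i(X)$; use induction on $\nu<n$.
\end{proof}

\subsection{Review of intersection cohomology}\label{s1.2}
Let $V$ be a variation of weight $w$ on $U$, and $j:U\inj B$ the inclusion. Set $IC(V)=j_{!*}(V[\delta])[-\delta]$ and $IH^m(B,V)=H^m(B,IC(V))$. These are additive functors of $V$ which do not change when $U$ shrinks. We use the following results of Saito (\cite[Th. 5.3.1]{saito1}, \cite[Th. 3.21 and \S 4]{saito2}).

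\begin{enumerate}
\item[(H1)] $IH^m(B,V)$ is a polarisable Hodge structure of weight $m+w$, and its restriction to $H^m(U,V)$ is a morphism of mixed Hodge structures.

\item[(H2)] Let $V'=V^\vee(n)$. The evaluation extends to $IC(V)\otimes IC(V')\to\Q_B(n)$ (cf. \cite[\S 2]{RS}). This yields morphisms of Hodge structures
\[\cup:IH^a(B,V)\otimes IH^b(B,V')\to H^{a+b}(B,\Q(n)),\]
which are perfect pairings if $a+b=2\delta$. In that case, $H^a_c(U,V)\to IH^a(B,V)$ is the transpose of $IH^b(B,V')\to H^b(U,V')$.

\item[(H3)] For $m\le\delta$, the map $\ell^{\delta-m}:IH^m(B,V)\to IH^{2\delta-m}(B,V)$ is bijective. If $Q$ is a polarisation of $V$, the form $\int_BQ(x\cup y)\cup\ell^{\delta-m}$ polarises the primitive part $\Ker\ell^{\delta-m+1}$ of $IH^m(B,V)$, up to a sign which depends only on $m$, $w$ and $\delta$.

\item[(H4)] In the derived category of mixed Hodge modules, $Rf_*\Q_\sX$ is the direct sum of the $IC(R^qf_*\Q)[-q]$ and of a complex supported on $B-U$.
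\end{enumerate}

Poincar\'e duality on the fibres identifies $(V^i_n)'$ with $V^{d+n-i}_n$. We normalise the sign in this identification so that, over $U$, the product of two classes of degree $n$ in (H2) is their product in the Leray spectral sequence, followed by $f_*$.

\begin{lemma}\label{l2}
Let $\alpha\in F^nCH^i(X)$. Then $e_n(\alpha)$ is the image of a Hodge class of $IH^n(B,V^i_n)$.
\end{lemma}

\begin{proof}
Over $U$, the isomorphism of (H4) induces automorphisms of the variations $R^qf_*\Q$. They extend to the intersection complexes, so we may assume that they are identities. Lift $\alpha$ to $\tilde\alpha\in CH^i(\sX)$. The component of $\cl(\tilde\alpha)$ in $IH^n(B,V^i_n)$ is a Hodge class, and it restricts to the leading term of $\cl(\tilde\alpha)$ on any $\sX_U$ where the latter lies in $\Lambda^n$.
\end{proof}

\section{The height pairing of order $n$}\label{s2}

\subsection{Vertical classes}
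Let $V$ be a variation of weight $-n$, with $0\le n\le\delta$. Then $V'=V^\vee(n)$ also has weight $-n$. By (H2) and (H3), the pairing
\[(x,y)_\ell=\int_Bx\cup y\cup\ell^{\delta-n}\]
between $IH^n(B,V)$ and $IH^n(B,V')$ is perfect.

\begin{defn}
We set
\[N(V)=\Ker\big(IH^n(B,V)\to H^n(K,V)\big)\]
and call its elements \emph{vertical}. We write $T_\ell(V)\subseteq IH^n(B,V)$ for the orthogonal of $N(V')$ with respect to $(,)_\ell$.
\end{defn}

Since $IH^n$ is finite-dimensional, for all sufficiently small $U$ the spaces $N(V)$ and $N(V')$ are the kernels of the restrictions to $U$. Such a $U$ will be called \emph{small} (for $V$). In particular, $N(V)$ and $T_\ell(V)$ are sub-Hodge structures by (H1).

\begin{prop}\label{p1}
One has $IH^n(B,V)=N(V)\oplus T_\ell(V)$. This decomposition is functorial in $V$, and $T_\ell(V)$ consists of $\ell$-primitive classes.
\end{prop}

\begin{proof}
A polarisation identifies $V'$ with $V$, hence $N(V')$ with $N(V)$. Let $P$ be the primitive part of $IH^n(B,V)$. We have the Lefschetz decomposition
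\[IH^n(B,V)=P\oplus \ell\cdot IH^{n-2}(B,V(-1)),\]
in which $P$ is the orthogonal of the second summand. This second summand is vertical, because $\ell$ vanishes on a dense open subset of $B$. Therefore $N(V)$ is the direct sum of this summand and of $N(V)\cap P$, and $T_\ell(V)$ is the orthogonal of $N(V)\cap P$ in $P$. By (H3), our form is a polarisation of $P$ up to sign, so it is nondegenerate on every sub-Hodge structure of $P$. This gives the decomposition.

A morphism $\varphi:V_1\to V_2$ and its transpose $\varphi':V_2'\to V_1'$ preserve vertical classes. As $(\varphi x,y)_\ell=(x,\varphi'y)_\ell$, we get $\varphi(T_\ell(V_1))\subseteq T_\ell(V_2)$.
\end{proof}

\subsection{Definition and functoriality}
Let $\alpha\in \Gr^n_FCH^i(X)$. By Lemma \ref{l2} and Proposition \ref{p1}, $e_n(\alpha)$ has a unique lift
\[\alpha^\natural\in T_\ell(V^i_n),\]
and it is a Hodge class. The map $\alpha\mapsto\alpha^\natural$ is linear and injective.

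\begin{defn}
For $\alpha\in\Gr^n_FCH^i(X)$ and $\beta\in\Gr^n_FCH^{d+n-i}(X)$, we set
\[\langle\alpha,\beta\rangle_\ell=\alpha^\natural\cup\beta^\natural\in H^{2n}(B,\Q(n)).\]
\end{defn}

This does not involve the choice of $\sX$, and depends on $\ell$ only up to a positive rational factor.

\begin{proof}[Proof of Theorem \ref{T1} a)]
Let $\gamma$ be a correspondence from $X_1$ to $X_2$. By Proposition \ref{p1}, $(\gamma_*\alpha)^\natural=\gamma_*\alpha^\natural$ and $(\gamma^*\beta)^\natural=\gamma^*\beta^\natural$. The morphisms of variations $\gamma_*$ and $\gamma^*$ are transposes of each other, hence
\[\langle\gamma_*\alpha,\beta\rangle_\ell=\langle\alpha,\gamma^*\beta\rangle_\ell.\]
For $n=0$ and $n=1$ we have $N(V)=0$: this is clear for $n=0$, and is \cite[Prop. 2.1]{RS} for $n=1$. So $\alpha^\natural$ is the only lift of $e_n(\alpha)$. We get the intersection pairing in the first case, and the definition of \cite[Th. 1.2]{RS} (with our sign convention) in the second.
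\end{proof}

\subsection{The Hodge index theorem}
Suppose $s=d+n-2i\ge0$. Let $V_\prim$ be the kernel of $L^{s+1}$ on $V^i_n$. It is a direct summand, by the hard Lefschetz theorem on the fibres.

\begin{lemma}\label{l3}
If $x\in IH^n(B,V_\prim)$ is a nonzero $\ell$-primitive Hodge class, then $(-1)^i(x,L^sx)_\ell>0$.
\end{lemma}

\begin{proof}
Put $q=2i-n=d-s$; we may assume $q\ge 0$. The form $\int u\cup L^sv$ on the fibres polarises $V_\prim$, up to a sign depending only on $(n,i,d)$. By (H3), $x\mapsto (x,L^sx)_\ell$ is therefore definite on the real $\ell$-primitive classes of type $(0,0)$, and its sign depends only on $(n,i,d,\delta)$.

We may compute this sign when $\sX=B\times X_0$, with $B$ and $X_0$ abelian varieties. Our space is then the space of real classes of type $(i,i)$ in $H^n(B)_\prim\otimes H^q(X_0)_\prim$. It is nonzero, because every Hodge type occurs in each factor. Its elements are primitive for $\ell+L$, and $(\ell+L)^{\delta+d-2i}$ acts on them as a positive multiple of $\ell^{\delta-n}L^s$. So the sign is $(-1)^i$, by the Hodge--Riemann relations on $\sX$.
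\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} b)]
We have $L^{s+1}\alpha^\natural=(L^{s+1}\alpha)^\natural=0$. Since $L^{s+1}$ is split injective on the complement of $V_\prim$, this means that $\alpha^\natural\in IH^n(B,V_\prim)$. This class is nonzero, and $\ell$-primitive by Proposition \ref{p1}. Apply Lemma \ref{l3}.
\end{proof}

\begin{cor}\label{c1}
If $X$ satisfies the Lefschetz standard conjecture, for example if it is an abelian variety, the pairing $\deg(\langle,\rangle_\ell\cdot\ell^{\delta-n})$ between $\Gr^n_FCH^i(X)$ and $\Gr^n_FCH^{d+n-i}(X)$ is perfect for all $i$ and $n$.
\end{cor}

\begin{proof}
Let $q=2i-n$. Define an operator $*$ on $R^qf_*\Q$ by $*(L^ru)=(-1)^rL^{d-q+r}u$ for $u$ primitive of degree $q-2r$. It is induced by a correspondence \cite[\S\S 1.4 and 2]{kleiman}, which we may take to be defined over $K$ by averaging over its conjugates. Write $\alpha^\natural=\sum L^rx_r$ according to the Lefschetz decomposition of $V^i_n$. The $x_r$ are $\ell$-primitive Hodge classes by Proposition \ref{p1}, and
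\[(-1)^i(\alpha^\natural,*\alpha^\natural)_\ell=\sum_r(-1)^{i-r}(x_r,L^{d-q+2r}x_r)_\ell.\]
By Lemma \ref{l3}, this is positive unless $\alpha=0$. The same argument applies to the other variable.
\end{proof}

\section{Independence from the model in top order}\label{s3}

In this section $n=\delta$, so that $(,)_\ell$ is Poincar\'e duality and $\ell$ plays no role. We drop it from the notation and identify $H^{2\delta}(B,\Q(\delta))$ with $\Q$. Write $V=V^i_\delta$.

\subsection{Compact supports}

\begin{prop}\label{p2}
The number $\langle\alpha,\beta\rangle$ does not depend on the model $B$ of $K$. It gets multiplied by $[K':K]$ under a finite extension $K'/K$.
\end{prop}

\begin{proof}
Let $U$ be small. By (H2), $T(V)$ is the image of $H^\delta_c(U,V)$. So $e_\delta(\alpha)$ lifts to some $x\in H^\delta_c(U,V)$, and every such lift maps to $\alpha^\natural$. The same holds for $e_\delta(\beta)$ and $y\in H^\delta_c(U,V')$, and
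\begin{equation}\label{eq3}
\langle\alpha,\beta\rangle=\int_Ux\cup y.
\end{equation}
Two models of $K$ have a common open subset which is small for both, whence the first claim. For the second, shrink $U$ until its normalisation in $K'$ is \'etale over $U$ and is a small open subset of a model of $K'$. Then pull back $x$ and $y$ in \eqref{eq3}.
\end{proof}

\subsection{Flat cycles}

\begin{defn}
A cohomology class on $\sX$ is \emph{flat} if its pull-back to $W$ vanishes for every smooth connected projective $W$ and every morphism $W\to\sX$ such that $W$ does not dominate $B$. A cycle is flat if its class is.
\end{defn}

For $\delta=1$, flat cycles are admissible in the sense of \cite[Def. 2.2]{kahn}, so that their refined height is given by \eqref{eq0}. The following proposition completes the proof of Theorem \ref{T1} c).

\begin{prop}\label{p3}
a) Let $\tilde\alpha\in CH^i(\sX)$ be flat. Then its restriction $\alpha$ to $X$ lies in $F^\delta$. If $\beta\in F^\delta CH^{d+\delta-i}(X)$ and $\tilde\beta$ is any lift of $\beta$ to $\sX$, then
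\[\langle\alpha,\beta\rangle=\deg(\tilde\alpha\cdot\tilde\beta).\]
b) Every $\alpha\in F^\delta CH^i(X)$ has a flat lift if $i\le2$. The same holds for any $i$ if the Hodge conjecture is true in codimension $i-1$.
\end{prop}

\begin{proof}
Take $U$ affine and small, and so small that the kernel $M$ of $H^*(\sX)\to H^*(\sX_U)$ is as large as possible. By \cite[Cor. 8.2.8]{hodge3}, $M$ is the sum of the Gysin images from desingularisations of the components of the divisor $\sX-\sX_U$. It also contains the Gysin image from any $W$ as in the definition. So a class is flat if and only if it is orthogonal to $M$, that is, if and only if it comes from $H^*_c(\sX_U)$.

As $U$ is affine, a local system on $U$ has no cohomology in degrees $>\delta$ and no cohomology with compact supports in degrees $<\delta$. Hence
\[\Lambda^\delta H^{2i}(\sX_U,\Q(i))=H^\delta(U,V),\]
while $H^{2i}_c(\sX_U,\Q(i))$ coincides with its $\Lambda^\delta$ and maps onto $H^\delta_c(U,V)$.

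a) Shrinking $U$, we may assume that $\cl(\tilde\beta)$ restricts to $\beta^\natural|_U$. Lift $\cl(\tilde\alpha)$ to $H^{2i}_c(\sX_U,\Q(i))$, and let $x\in H^\delta_c(U,V)$ be the leading term of the lift. We see that $\alpha\in F^\delta$ and that $x$ lifts $e_\delta(\alpha)$; thus $x$ maps to $\alpha^\natural$. Then
\[\deg(\tilde\alpha\cdot\tilde\beta)=\int_Ux\cup\beta^\natural|_U=\int_B\alpha^\natural\cup\beta^\natural.\]

b) Let $\tilde\alpha_0$ be some lift of $\alpha$; we may assume that its class restricts to $\alpha^\natural|_U$. Lift $\alpha^\natural$ to $H^\delta_c(U,V)$, then to $H^{2i}_c(\sX_U,\Q(i))$. We get a flat class on $\sX$ which agrees with $\cl(\tilde\alpha_0)$ on $\sX_U$. So $\cl(\tilde\alpha_0)$ lies in the sum of $M$ and of the sub-Hodge structure of flat classes. By the semi-simplicity of polarisable Hodge structures, it is the sum of a flat Hodge class and of Gysin images of Hodge classes of degree $2i-2$ on the desingularised components of $\sX-\sX_U$. The latter are algebraic, by the Lefschetz $(1,1)$ theorem or by hypothesis. Subtract the corresponding cycles from $\tilde\alpha_0$.
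\end{proof}

\section{A Lefschetz theorem}\label{s4}

\subsection{Statement}
Suppose $\ell$ very ample, and let $\max(n,1)\le m<\delta$. Write $V=V^i_n$. Choose $U$ small for $V$, and so small that the kernels of all the maps $H^*(\sX)\to H^*(\sX_U)/\Lambda^\nu$ are as large as possible.

Let $S\subset B$ be an intersection of $\delta-m$ general members of $|\ell|$, and $X_S$ the fibre of $f$ at its generic point. Then $S$ is smooth, connected, meets $U$, and is transverse to a stratification adapted to $IC(V)$. Hence $IC(V)|_S=IC(V|_S)$, and we have restriction maps
\[\rho:IH^a(B,V)\to IH^a(S,V|_S).\]
They are bijective for $a<m$ and injective for $a=m$, by the weak Lefschetz theorem for perverse sheaves \cite[\S 4.1]{bbd}.

Lift a cycle from $X$ to $\sX$ and restrict it to $X_S$. By the choice of $U$, this yields a well-defined map $\alpha\mapsto\alpha_S$ from $\Gr^n_FCH^i(X)$ to $\Gr^n_FCH^i(X_S)$, and $\rho(\alpha^\natural)$ lifts $e_n(\alpha_S)$ (see the proof of Lemma \ref{l2}).

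\begin{thm}\label{t4}
If $S$ is very general, then $\rho(T_\ell(V))\subseteq T_\ell(V|_S)$.
\end{thm}

It follows that $(\alpha_S)^\natural=\rho(\alpha^\natural)$. Since $\rho$ is injective and commutes with products, Theorem \ref{t4}, applied to $V$ and $V'$, implies Theorem \ref{T1} d).

The issue is that $S$ has many divisors which do not come from $B$, and these may create new vertical classes.

\subsection{Proof}
Let $\Pi=|\ell|^{\delta-m}$, let $\sS\subset B\times\Pi$ be the incidence variety, and let $p:\sS\to B$, $q:\sS\to\Pi$ be the projections. The first is a fibre product of projective bundles, so $\sP=p^*IC(V)$ is the intersection complex of $p^*V$. Over a dense open subset $\Pi^0$ of $\Pi$, the fibres $S_t$ of $q$ are general in the above sense, and $G^a=R^aq_*\sP$ is a polarisable variation of Hodge structure with stalks $IH^a(S_t,V|_{S_t})$. It is semi-simple as a local system, and constant if $a<n$. Write $G=G^n$.

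\subsubsection*{Step 1} \emph{The invariant part of $G_t$ is $\rho(IH^n(B,V))$.}

By the decomposition theorem for $q$, the invariant part is the image of $H^n(\sS,\sP)$. By the projective bundle formula, $H^*(\sS,\sP)$ is generated by $IH^*(B,V)$ as a module over $H^*(\Pi)$. Classes of positive degree on $\Pi$ vanish on $S_t$, whence the claim.

\subsubsection*{Step 2} \emph{There is a local subsystem $\sN\subseteq G$ such that $\sN_t=N(V|_{S_t})$ for very general $t$.}

Let $\sZ$ be a proper closed subset of $\sS$ containing $p^{-1}(B-U)$. Over a dense open subset of $\Pi^0$, the kernels of
\[G_t\to H^n(S_t-\sZ_t,V)\]
form a local subsystem, by generic base change. It extends to a local subsystem $G_\sZ$ of $G$ over $\Pi^0$, which grows with $\sZ$. Fix $\sZ$ such that $G_\sZ$ is the largest of these, and call it $\sN$. Clearly $\sN_t\subseteq N(V|_{S_t})$ for general $t$.

For the other inclusion, consider the pairs $(t,Z)$ where $t\in\Pi^0$ and $Z$ is a divisor of $S_t$ containing $S_t-U$. By stratifying the relative Hilbert scheme, we parametrise them by countably many irreducible quasi-projective varieties $M$, on each of which the kernels of $G_t\to H^n(S_t-Z,V)$ form a local subsystem $G_M$ of the pull-back of $G$. Take $t$ outside the images of those $M$ which do not dominate $\Pi$. A pair $(t,Z)$ is then a point $\mu$ of some $M$ dominating $\Pi$. Choose an irreducible closed subvariety $M'\subseteq M$ through $\mu$ which is dominant and generically finite over $\Pi$. The divisors parametrised by $M'$ sweep out a subset of $\sS$ of dimension $<\dim\sS$. By the maximality of $\sN$, we have $G_M\subseteq\sN$ at the general point of $M'$, hence on all of $M'$, hence at $\mu$.

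\subsubsection*{Step 3} \emph{If $x\in IH^n(B,V)$ and $\rho(x)\in\sN_t$, then $x\in N(V)$.}

Let $\iota:\sZ\inj\sS$ be the inclusion and $\sK=Rq_*\iota_*\iota^!\sP$. Choose a dense open subset $\Pi'\subseteq\Pi^0$, contained in a product of affine spaces, over which the cohomology sheaves $\sH^a$ of $\sK$ are local systems and $\sN$ is the image of $\sH^n\to G$. The complex $\sP$ is pure of weight $-n$, and the functors $\iota^!$, $\iota_*$, $Rq_*$ do not decrease weights \cite[\S 4.5]{saito2}. So $\sH^a$ has weights $\ge a-n$, and $H^b(\Pi',\sH^a)$ has weights $\ge a+b-n$.

By strictness, $W_0\sH^n$ maps onto $\sN$. It is pure and polarisable, hence semi-simple. Therefore the global section of $\sN$ defined by $x$ lifts to a global section of $W_0\sH^n$, which has weight $0$. In the spectral sequence of mixed Hodge structures
\[H^b(\Pi',\sH^a)\Rightarrow H^{a+b}(\Pi',\sK),\]
the terms of total degree $n+1$ have weights $\ge1$. So this section lifts to $W_0H^n(\Pi',\sK)$. Let $z$ be the image of such a lift in $H^n(q^{-1}(\Pi'),\sP)$. It vanishes outside $\sZ$, and has the same restriction to the fibres of $q$ as $p^*x$.

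Thus $p^*x-z$ is a class of weight $0$ in the first step of the Leray filtration of $q$. The weight $0$ part of this step has a filtration whose graded pieces are subquotients of
\[W_0H^b(\Pi',G^{n-b})=W_bH^b(\Pi',\Q)\otimes IH^{n-b}(B,V),\qquad b\ge1.\]
But $W_bH^b(\Pi',\Q)$ is the image of $H^b(\Pi,\Q)$ \cite[Cor. 3.2.17]{hodge2}, which is $0$ by the choice of $\Pi'$. Hence $p^*x=z$, and $p^*x$ vanishes on a dense open subset of $\sS$. Pulling back by a rational section of $p$ which meets this open subset, we find that $x$ is vertical.

\subsubsection*{Step 4} \emph{Conclusion.}

Apply Steps 1--3 to $V'$, getting $\sN'\subseteq G'$, and let $t$ be very general. By semi-simplicity, $N(V'|_{S_t})=\sN'_t$ is the direct sum of its invariant part and of a representation $R$ of $\pi_1(\Pi^0,t)$ with no nonzero coinvariants. The invariant part is contained in $\rho(N(V'))$, by Steps 1 and 3.

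Let $x\in T_\ell(V)$. The class $\rho(x)$ is invariant, and so is the pairing $(,)_\ell$ on $S_t$; hence $\rho(x)$ is orthogonal to $R$. For $y\in N(V')$, we have
\[(\rho(x),\rho(y))_\ell=\int_{S_t}x\cup y\cup\ell^{m-n}=(x,y)_\ell=0.\]
So $\rho(x)\in T_\ell(V|_{S_t})$.\qed

\section{The pairing of order $2$: two counterexamples}\label{s5}

\subsection{An elliptic surface}
Let $\pi:\sE\to\P^1$ be the minimal regular model of
\[E:\ y^2=x^3+tx+1,\]
and let $Y\subset\P^1$ be the open subset over which $\pi$ is smooth. The surface $\sE$ is rational and its $j$-invariant is not constant. Its singular fibres are three fibres of type $I_1$ and a fibre of type $III^*$ at infinity, so $E(\C(t))$ has rank $10-2-7=1$.

Let $P=(0,1)$. Let $\tilde P\in\Pic(\sE)\otimes\Q$ be the extension of $[P]-[0]$ which is orthogonal to the zero section $O$ and to all components of fibres. The section $P$ is disjoint from $O$ and meets the non-identity simple component at infinity, so $\tilde P^2=-(2-\frac32)=-\frac12$ by \cite[Th. 8.6]{shioda}.

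Let $A=\sE_1$ be the curve $y^2=x^3+x+1$, and $a=P_1=(0,1)$. As $2a=(\frac14,-\frac98)$, the point $a$ has infinite order by the Nagell--Lutz theorem.

\begin{lemma}\label{l5}
Let $s,t$ be two distinct points of $Y$ with values in an extension of $\C$. Then
\[([P_t]-[0])\times([P_s]-[0])=0\quad\text{in }CH^2(\sE_t\times\sE_s).\]
\end{lemma}

\begin{proof}
Since $\sE$ is a rational surface, its diagonal decomposes in $CH^2(\sE\times\sE)$ as
\[\Delta=o\times\sE+\sE\times o+\sum_k D_k\times D_k^\vee,\]
where $o$ is a point and $(D_k)$, $(D^\vee_k)$ are dual bases of $\Pic(\sE)\otimes\Q$. This space is the orthogonal sum of three subspaces: the span of $O$ and of the class $\Phi$ of a fibre, the span of the components at infinity which do not meet $O$, and $\Q\tilde P$.

Restrict the formula to $\sE_t\times\sE_s$. The left hand side gives $0$ because $s\ne t$. The first two terms on the right give $0$ for dimension reasons. The first subspace contributes $O\times\Phi+\Phi\times O-(O^2)\,\Phi\times\Phi$, which gives $0$ because $\Phi$ is trivial on each fibre. The second one gives $0$ as well. The only remaining term is $-2\tilde P\times\tilde P$.
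\end{proof}

Relations of this kind between points on two members of a pencil were obtained by Love \cite{love}, from rational curves on Kummer surfaces.

\subsection{Proof of Theorem \ref{T2} a)}
Let
\[B=\P^1\times A,\qquad\sX=\sE\times A\times A,\]
with $f$ given by $\pi$ and the last projection. Then $X=E_K\times A_K$. Let $\theta=[\Delta_A]-[0\times A]-[A\times0]\in CH^1(A\times A)$; its class lies in $H^1(A)\otimes H^1(A)$. Set
\[\tilde\alpha=\tilde P\times([a]-[0])\times A,\qquad\tilde\beta=\tilde P\times\theta.\]

The cycle $\tilde\alpha$ is homologically trivial, hence flat. It restricts to $0$ on $X$ by Lemma \ref{l5}, applied to the generic point of $Y$ and to $s=1$. On the other hand,
\begin{equation}\label{eq5}
f_*(\tilde\alpha\cdot\tilde\beta)=-\tfrac12\,[\infty]\times([a]-[0]),
\end{equation}
whose image in $A(\C)\otimes\Q$ is $-a/2\ne0$.

It remains to see that $\tilde\beta$ is flat. Let $W$ be smooth, connected and projective, with a morphism to $\sE\times A$ whose image in $B$ has dimension $\le1$. It suffices to show that $\tilde P\cup v$ vanishes on $W$ for all $v\in H^1(A)$. If the image of $W$ in $\P^1$ is a point, $W$ maps into a component of a fibre of $\pi$, on which $\tilde P$ has degree $0$.

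Otherwise, let $\Gamma$ be the normalisation of the image of $W$ in $B$, and $\sE'$ a desingularisation of $\sE\times_{\P^1}\Gamma$. After blowing up $W$, which is injective on cohomology, the morphism factors through $\sE'$. Since the $j$-invariant is not constant, $H^1(\sE')=H^1(\Gamma)$. So for any $v'\in H^1(\sE')$, the class $v\cup v'$ is a multiple of the class of a fibre, and $\tilde P\cup v\cup v'=0$. By Poincar\'e duality, $\tilde P\cup v=0$ on $\sE'$.

As $0$ and $\tilde\alpha$ are two flat lifts of the same cycle, the last assertion follows from \eqref{eq5}.\qed

\begin{rques}\label{r5}
a) The right hand side of \eqref{eq5} is the external product of two refined heights in the sense of \cite{kahn}: one for $E$ over $\P^1$, and one for the constant curve $A$ over the base $A$. For $n>2$, multiply $\tilde\alpha$ and $\tilde\beta$ by $n-2$ more copies of $\theta$, each over a new base $A$. The refined height of $\theta$ with itself is $-2[0]$. So the external product of the refined heights is still nonzero in $CH^n(\P^1\times A^{n-1})$, while the first cycle is still $0$ on the generic fibre. Hence no pairings \eqref{eq1} are compatible with external products, even when all factors but one are constant.

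b) Take $s$ and $t$ algebraically independent in Lemma \ref{l5}. The cycle $\tilde P\times\tilde P$ on $\sE\times\sE\to\P^1\times\P^1$ has self-intersection $\frac14$, but it is vertical. So the projection onto $T_\ell$ in our definition cannot be dispensed with, even for products of divisors.
\end{rques}

\subsection{Proof of Theorem \ref{T2} b)}
Suppose first $\delta=3$. The fibre of $\sE\times A\to\P^1$ at $t\in Y$ is $F_t=\sE_t\times A$. Let $C\subset F_1=A\times A$ be the diagonal, and let
\[\sigma:B\to\sE\times A\]
be the blow-up of $C$, with exceptional divisor $\iota:D\inj B$. Write $g:B\to\P^1$ for the projection. Let $X=E_K\times A_K$. The two components of $\sigma$ define points $\xi\in E(K)$ and $\eta\in A(K)$, and we set
\[\alpha=([\xi]-[0])\times([\eta]-[0])\in F^2CH^2(X).\]

Put $h(\ell)=\deg(\langle\alpha,\alpha\rangle_\ell\cdot\ell)$. By Theorem \ref{T1} d), this is the height of $\alpha$ on a very general $S\in|\ell|$ when $\ell$ is very ample. So we must show that $h$ is not the restriction of a linear form on $\NS(B)\otimes\Q$.

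Let $W=R^1\pi_*\Q(1)\otimes H^1(A,\Q(1))$. Its pull-back to $B$, still denoted by $W$, is a direct summand of $V^2_2$ and is a local system on all of $g^{-1}(Y)$. It is primitive for a product polarisation of $X$, and has no nonzero global section. The class $e_2(\alpha)$ is the restriction of a class $x_0\in H^2(g^{-1}(Y),W)$, the product of the leading terms of the two factors of $\alpha$. On $F_t$, for $t\neq1$, $x_0$ is the product of the middle K\"unneth components of the diagonals of $\sE_t$ and $A$. Thus contraction with $x_0$ is, up to sign and twist, the inclusion
\begin{equation}\label{eq6}
W_t=H^1(\sE_t)\otimes H^1(A)\inj H^2(F_t).
\end{equation}

\begin{lemma}\label{l6}
Let $x\in IH^2(B,W)$ be any lift of $e_2(\alpha)$. View $\theta$ as a Hodge class in $W_1(-1)=H^0(D,W(-1))$. Then
\[\int_Bx\cup\iota_*\theta\cup[D]\ne0.\]
\end{lemma}

\begin{proof}
The difference $x-x_0$ vanishes on a dense open subset of $B$, so for general $t$ its restriction to $F_t$ lies in $\NS(F_t)\otimes W_t$. For very general $t$, the curve $\sE_t$ is not isogenous to $A$, and $\NS(F_t)\otimes\Q=H^2(\sE_t)\oplus H^2(A)$. The restrictions of $x-x_0$ to the fibres therefore form a global section of $W\oplus W$ over $Y-\{1\}$, which must be $0$. Hence $x$ and $x_0$ agree on $F_t$ for all $t\in Y-\{1\}$.

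Let $\Omega$ be a small disc around $1$. Over $\Omega$ the system $W$ is constant, and contracting $x$ with $\theta$ gives a class
\[x\cdot\theta=\sigma^*z+\lambda[D]\in H^2(g^{-1}(\Omega)),\qquad z\in H^2(F_1),\ \lambda\in\Q.\]
Restricting to a nearby fibre and using \eqref{eq6}, we find $z=\pm\theta$.

Let $F'\simeq F_1$ be the strict transform of $F_1$, and $C'=F'\cap D$. As $F'+D$ is a fibre of $g$, the class $[D]$ restricts to $-[C']$ on $D$. Moreover, $D\cdot C'$ is the self-intersection of $C$ in $F_1$, which is $0$. So our integral equals
\[-\int_{C'}x\cdot\theta=\mp\deg(\theta\cdot C)=\pm2.\qedhere\]
\end{proof}

Since $IH^0(B,W)=0$, all of $IH^2(B,W)$ is $\ell$-primitive, for every ample $\ell$. By Lemma \ref{l3}, $(,)_\ell$ is positive definite on its Hodge classes. Therefore
\begin{equation}\label{eq7}
h(\ell)=\min_x\,(x,x)_\ell,
\end{equation}
where $x$ runs through the Hodge classes of $IH^2(B,W)$ lifting $e_2(\alpha)$, and the minimum is attained only at $\alpha^\natural$.

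Suppose that $h$ is linear. Let $x$ achieve the minimum for some ample $\ell_0$. The linear form $\ell\mapsto(x,x)_\ell-h(\ell)$ is nonnegative on the ample cone and vanishes at the interior point $\ell_0$, so it is identically $0$. Thus $x$ achieves the minimum in \eqref{eq7} for every ample $\ell$. Since $\iota_*\theta$ is vertical, it follows that
\[\int_Bx\cup\iota_*\theta\cup\ell=0\]
for every ample $\ell$, hence for every $\ell\in\NS(B)$. Taking $\ell=[D]$ contradicts Lemma \ref{l6}.

For $\delta=3+r$, replace $B$ by $B\times\P^r$. This changes neither $IH^2(B,W)$ nor $N(W)$. If $H$ is the hyperplane class, the degree of the height of $\alpha$ for the polarisation $\ell+uH$ is $(r+1)u^rh(\ell)$. This is not a polynomial in $(\ell,u)$, so it is not of the form $\deg(c\cdot(\ell+uH)^{r+1})$ for a fixed class $c$.\qed

\begin{qn}
Can one describe geometrically the cycles $\alpha\in F^nCH^i(X)$ for which $\alpha^\natural$ is independent of $\ell$ on every model of $K$? In the example above, the obstruction comes from a fibre on which the Picard number jumps.
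\end{qn}

\end{document}
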